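# A short proof of existence for dynamic adhesive contact with a unilateral constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scala and Schimperna proved global existence of weak solutions, with an energy inequality, for a viscoelastic body with inertia in unilateral, irreversibly adhesive contact with a support. We give a short proof of their theorem with the same hypotheses and all of its conclusions. The bond equation is solved exactly at each boundary point, and a time delay reduces the approximate momentum equation to linear problems. The proof needs no fixed-point theorem, no convergence theory for monotone operators, and no strong convergence in the critical trace space.

## 1. Introduction

A Kelvin–Voigt body occupies $\Omega\subset\mathbb R^3$. It is clamped on $\Gamma_D$, free on $\Gamma_N$, and glued to a rigid support on $\Gamma_C$. With $\sigma=\mathbb V\varepsilon(u')+\mathbb E\varepsilon(u)$, its displacement $u$ and bonding field $z$ satisfy
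$$
\begin{aligned}
u''-\operatorname{div}\sigma&=g &&\text{in }\Omega,\\
-\sigma n&\in\gamma(u\cdot n)\,n+zu &&\text{on }\Gamma_C,\\
\alpha(z')+z'+\beta(z)&\ni a-\tfrac12|u|^2 &&\text{on }\Gamma_C.
\end{aligned}
$$
The maximal monotone graphs $\alpha,\beta,\gamma$ enforce $z'\le0$, $z\ge0$ and $u\cdot n\le0$.

### Previous results

Existence for dynamic viscoelastic Signorini problems without adhesion was proved in [7, 4, 8], among other works. Stewart [14] proved an energy balance in the frictionless case. Cocou, Schryve and Raous [5] treated reversible adhesion with the term $|u|^2$ truncated. Scala [9] treated a rate-independent bond law.

For the system above, existence and the energy inequality are due to Scala and Schimperna [10, Theorem 2.5], building on [2]. I know of no other proof of their theorem. Their proof consists of twelve lemmas. A main obstacle there is that $|u|^2$ is critical: the trace $H^1(\Omega)\to L^4(\Gamma_C)$ is not compact, yet their identification of $\alpha(z')$ requires strong convergence in $L^4$.

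### What is new

The contribution of this paper is a simpler proof of the same theorem. It rests on three observations.

1. **The criticality can be avoided.** For a given $u$, the unregularized and untruncated bond equation has a unique solution $Z[u]$. This solution takes values in $[0,1]$ and is $L^1$-Lipschitz as a function of $|u|^2$. Hence the force $Z[u]u$ is continuous under $L^2$ convergence of traces, which is supplied by compactness.
2. **Linear theory suffices to construct approximate displacements.** We penalize contact with stiffness $k$ and delay the displacement-dependent forces by $k^{-4}$. The resulting error in the elastic and contact forces is $O(1/k)$.
3. **One inequality controls the limit.** Inequality (14) below gives the contact law, and it also gives the convergence of energy needed for the energy inequality.

| Task | Proof in [10] | Present proof |
|---|---|---|
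| Approximate solutions | Schauder's theorem in a fractional Sobolev space, an auxiliary nonlinear existence result, continuation | Finitely many linear problems |
| Bond law | A second a priori estimate, a Cauchy estimate between regularizations, Mosco convergence, Minty's trick | A scalar ODE |
| Adhesive coupling | Ioffe's theorem, strong $L^4$ convergence of traces | Dominated convergence |
| Contact law | Graph convergence in Sobolev–Bochner spaces, Minty's trick | Inequality (14) |
| Energy inequality | Strong convergence in $H^1$, and a final step referred to [2] | Inequality (14) and Fatou's lemma |

Several ingredients have precedents. Penalization, with the acceleration estimated through interior test functions, is standard in dynamic contact [7, 4, 10]. Solving for the bonding field first is customary for Lipschitz rate laws [13]. The monotonicity behind (3) also underlies the Cauchy estimate of [1] used in [10]. The delay is Tonelli's device for ODEs; see [6, Ch. 2]. The control of the penalty energy at almost every time follows an idea of [2]. No result of these works is used below. The external results we need are listed in Section 3.

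## 2. The theorem

Fix $T>0$. Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with outer normal $n$. Let $\Gamma_D,\Gamma_N,\Gamma_C$ be disjoint, relatively open subsets of $\partial\Omega$ of positive measure, whose closures cover $\partial\Omega$. Assume that $\operatorname{dist}(\Gamma_C,\Gamma_D)>0$ and that $\Gamma_C$ is a regular subset of $\partial\Omega$, bounded by finitely many $C^1$ curves. Set
$$
H=L^2(\Omega)^3,\qquad V=\{v\in H^1(\Omega)^3: v=0\text{ on }\Gamma_D\},\qquad V_0=H^1_0(\Omega)^3,
$$
$$
\mathcal V_t=H^1(0,t;V),\qquad \mathcal H_t=H^1(0,t;H^{1/2}(\Gamma_C)),\qquad \Sigma_t=(0,t)\times\Gamma_C .
$$
A star denotes a dual space, and $H_D^{-2}$ is the dual of $V\cap H^2(\Omega)^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $H$, and $Nv=v\cdot n|_{\Gamma_C}$. Primes denote time derivatives.

The hypotheses are those of [10].

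* The tensors $\mathbb V,\mathbb E$ are measurable, bounded, symmetric and uniformly positive definite. By Korn's inequality, the bounded symmetric operators $A,B:V\to V^*$ given by
$$
\langle Av,w\rangle=\int_\Omega\mathbb V\varepsilon(v):\varepsilon(w),\qquad \langle Bv,w\rangle=\int_\Omega\mathbb E\varepsilon(v):\varepsilon(w)
$$
satisfy $\langle Av,v\rangle,\langle Bv,v\rangle\ge\kappa\|v\|_V^2$ for some $\kappa>0$.
* The graphs are $\alpha=\partial I_{(-\infty,0]}$, $\beta=\partial\hat\beta$ and $\gamma=\partial\hat\gamma$. Here $\hat\beta,\hat\gamma:\mathbb R\to[0,\infty]$ are convex and lower semicontinuous, $\overline{D(\beta)}=[0,\infty)$, and $\overline{D(\gamma)}=(-\infty,0]$. We put $J(\psi)=\int_{\Gamma_C}\hat\gamma(\psi)$, and write $\beta^0(r)$ for the element of $\beta(r)$ of least modulus.
* The threshold $a$ is a positive constant, and the data satisfy
$$
g\in L^2(0,T;V^*),\quad u_0\in V,\quad J(Nu_0)<\infty,\quad u_1\in H,
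$$
$$
z_0\in L^\infty(\Gamma_C),\quad 0\le z_0\le1,\quad \beta^0(z_0)\in L^2(\Gamma_C).
$$

The energy is $\mathcal E=M+P$, where
$$
M=\tfrac12\|u'\|^2+\tfrac12\langle Bu,u\rangle+J(Nu),\qquad P=\int_{\Gamma_C}\Big(\hat\beta(z)-az+\tfrac12z|u|^2\Big).
$$

**Theorem.** *There exist functions $u,z,\xi_1,\xi_2$ and functionals $\eta_t\in\mathcal H_t^*$, $0<t\le T$, with the following properties.*

**(a)** *We have $u(0)=u_0$, $u'(0)=u_1$, $z(0)=z_0$, and*
$$
u\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V),\qquad u'\in H^1(0,T;V_0^*)\cap BV(0,T;H_D^{-2}),
$$
$$
z\in W^{1,\infty}(0,T;L^2(\Gamma_C)),\qquad \xi_1,\xi_2\in L^\infty(0,T;L^2(\Gamma_C)).
$$

**(b)** *Almost everywhere on $\Sigma_T$,*
$$
\xi_2+z'+\xi_1=a-\tfrac12|u|^2,\qquad \xi_1\in\beta(z),\qquad \xi_2\in\alpha(z').
$$

**(c)** *For every $t\in(0,T]$ and $\varphi\in\mathcal V_t$,*
$$
(u'(t),\varphi(t))-\int_0^t(u',\varphi')+\int_0^t\langle Au'+Bu,\varphi\rangle+\langle\eta_t,N\varphi\rangle+\int_{\Sigma_t}zu\cdot\varphi=(u_1,\varphi(0))+\int_0^t\langle g,\varphi\rangle .
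$$
*If $\varphi(t)=0$ and $\tilde\varphi\in\mathcal V_T$ is the extension of $\varphi$ by zero, then $\langle\eta_t,N\varphi\rangle=\langle\eta_T,N\tilde\varphi\rangle$.*

**(d)** *For every $t\in(0,T]$ and $\psi\in\mathcal H_t$,*
$$
\langle\eta_t,\psi-Nu\rangle+\int_0^tJ(Nu)\le\int_0^tJ(\psi).
$$

**(e)** *For almost every $s\in[0,T]$, including $s=0$, and every $t\in[s,T]$,*
$$
\mathcal E(t)+\int_s^t\Big(\langle Au',u'\rangle+\int_{\Gamma_C}(\xi_2+z')z'\Big)\le\mathcal E(s)+\int_s^t\langle g,u'\rangle .
$$

Properties (a)–(d) are Definition 2.4 of [10], with $\eta=\eta_T$ and $\eta_{(t)}=\eta_t$. In particular, (d) is the inclusion written there as $\eta_{(t)}\in\gamma_w(u\cdot n)$. Property (e) is the energy inequality of [10, Theorem 2.5].

## 3. Standard tools

Besides elementary analysis, including Helly's selection theorem for monotone functions, we use the following facts.

**(T1) Embeddings and traces.** The maps $V\to H$ and $V\to L^2(\Gamma_C)^3$ are compact. The maps $V\to L^4(\Gamma_C)^3$ and $H^2(\Omega)\to C(\overline\Omega)$ are bounded. The trace $H^1(\Omega)\to H^{1/2}(\Gamma_C)$ is bounded and has a bounded linear right inverse $E$.

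Since $\operatorname{dist}(\Gamma_C,\Gamma_D)>0$, we can fix $\nu\in C^1(\overline\Omega)^3$ with $\nu=n$ on $\Gamma_C$ and $\nu=0$ on $\Gamma_D$. Put $L\psi=(E\psi)\nu$. Then $N:\mathcal V_t\to\mathcal H_t$ and $L:\mathcal H_t\to\mathcal V_t$ are bounded, and $NL\psi=\psi$.

**(T2) Yosida approximation on $\mathbb R$** [3, Ch. II]. Let $\hat b:\mathbb R\to[0,\infty]$ be proper, convex and lower semicontinuous. The graph $b=\partial\hat b$ is closed. The functions
$$
\hat b_k(r)=\min_\rho\{\hat b(\rho)+\tfrac k2|r-\rho|^2\},\qquad k=1,2,\dots,
$$
are nonnegative, convex and $C^1$, and they increase to $\hat b$. Their derivatives $b_k$ are $k$-Lipschitz and satisfy $b_k(r)\in b(r-b_k(r)/k)$. On $D(b)$ we have $|b_k|\le|b^0|$.

**(T3) Lions' theorem** [11, Ch. III]. For $\ell\in L^2(0,T;V^*)$ and $v_0\in H$, the linear problem $v'+Av=\ell$, $v(0)=v_0$, has a unique solution in $L^2(0,T;V)\cap H^1(0,T;V^*)$. Functions $v,w$ in this space are continuous with values in $H$, and $(v,w)'=\langle v',w\rangle+\langle w',v\rangle$.

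**(T4) The Aubin–Lions lemma** [12, Corollary 4]. Bounded subsets of $L^2(0,T;V)\cap H^1(0,T;V_0^*)$ are relatively compact in $L^2(0,T;H)$.

## 4. The bond equation

For real numbers, the conditions $\xi_2+z'+\xi_1=f$ and $\xi_2\in\alpha(z')$ are equivalent to
$$
z'=-(\xi_1-f)^+,\qquad \xi_2=(f-\xi_1)^+. \tag{1}
$$
So we first study a scalar ODE.

**Lemma 1.** *Let $f\in C[0,T]$, $\zeta\in D(\beta)$ and $m=\max\{|\beta^0(\zeta)|,\|f\|_\infty\}$. There is a unique absolutely continuous function $z$ with $z(0)=\zeta$ such that, for a.e. $t$,*
$$
z'(t)=-(\xi(t)-f(t))^+\quad\text{for some }\xi(t)\in\beta(z(t)). \tag{2}
$$
*It satisfies $0\le z\le\zeta$, and one can take $|\xi|\le m$. If $\tilde z$ corresponds to data $(\tilde\zeta,\tilde f)$, then*
$$
|z(t)-\tilde z(t)|\le|\zeta-\tilde\zeta|+\int_0^t|f-\tilde f|. \tag{3}
$$
*The function $\hat\beta(z)$ is Lipschitz, and almost everywhere*
$$
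(\hat\beta(z))'=fz'-|z'|^2. \tag{4}
$$

*Proof.* At almost every time at which $z>\tilde z$, monotonicity of $\beta$ gives $\xi\ge\tilde\xi$, and so
$$
(z-\tilde z)'=(\tilde\xi-\tilde f)^+-(\xi-f)^+\le|f-\tilde f|.
$$
By symmetry, $|z-\tilde z|'\le|f-\tilde f|$ a.e. This proves (3) and uniqueness.

For existence, solve the Lipschitz ODE
$$
z_k'=-(\beta_k(z_k)-f)^+,\qquad z_k(0)=\zeta .
$$
Since $z_k$ is nonincreasing, $\theta_k=\beta_k(z_k)$ is continuous and nonincreasing. It starts in $[-m,m]$. If it reaches $-m$, then $\theta_k\le f$ from that time on, so $z_k$ and $\theta_k$ remain constant. Hence $|\theta_k|\le m$.

By Helly's theorem, a subsequence of $\theta_k$ converges everywhere to a function $\xi$ with $|\xi|\le m$. By bounded convergence,
$$
z_k(t)\to z(t):=\zeta-\int_0^t(\xi-f)^+ .
$$
Since $\theta_k\in\beta(z_k-\theta_k/k)$ and the graph is closed, $\xi(t)\in\beta(z(t))$ for every $t$. Thus (2) holds and $0\le z\le\zeta$.

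Finally, for all $s,t$,
$$
\hat\beta(z(s))-\hat\beta(z(t))\ge\xi(t)\,(z(s)-z(t)).
$$
As $\xi$ is bounded and $z$ is Lipschitz, $\hat\beta(z)$ is Lipschitz. Dividing by $s-t$ and letting $s\to t$ from either side gives $(\hat\beta(z))'=\xi z'$ a.e. By (2), $(\xi-f)z'=-|z'|^2$, which proves (4). ∎

Now let $u\in\mathcal V_T$ be arbitrary. Represent its trace as $u(t,x)=u(0,x)+\int_0^tu'(s,x)\,ds$. By (T1) and Minkowski's inequality, $\max_t|u(t,\cdot)|\in L^4(\Gamma_C)$. For a.e. $x\in\Gamma_C$, apply Lemma 1 with
$$
\zeta=z_0(x),\qquad f(t,x)=a-\tfrac12|u(t,x)|^2,
$$
and call the solution $Z[u](\cdot,x)$. The bound $m=m(x)$ belongs to $L^2(\Gamma_C)$. The function $Z[u]$ is jointly measurable, because by (3) the solution depends continuously on $(\zeta,f)$. Since $0\le Z[u]\le1$, we can define $F(u)\in L^2(0,T;V^*)$ by
$$
\langle F(u)(t),v\rangle=\int_{\Gamma_C}Z[u](t)\,u(t)\cdot v .
$$

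**Lemma 2.** *Let $u\in\mathcal V_T$ and $z=Z[u]$.*

1. *There are $\xi_1,\xi_2$ such that (b) holds and $z,\xi_1,\xi_2$ have the regularity stated in (a).*
2. *For all $0\le s\le t\le T$,*
$$
P(t)+\int_s^t\!\int_{\Gamma_C}|z'|^2=P(s)+\int_s^t\langle F(u),u'\rangle . \tag{5}
$$
3. *The force $F(u)(t)$ depends only on $u|_{[0,t]}$, and $\|F(u)(t)\|_{V^*}\le C\|u(t)\|_V$ with $C$ independent of $u$ and $t$. If $v_k\in\mathcal V_T$ and $v_k\to u$ in $L^2(\Sigma_T)^3$, then $F(v_k)\to F(u)$ in $L^2(0,T;V^*)$.*

*Proof.* 1. We need a jointly measurable choice of $\xi$ in (2). The function $r\mapsto\max\beta(r)$ is finite and nondecreasing on $D(\beta)$, so
$$
\xi_1=\min\{f-z',\ \max\beta(z)\}
$$
is measurable. With $\xi$ from Lemma 1, we have $f-z'=\max\{f,\xi\}$. Therefore $\xi\le\xi_1\le\max\{f,\xi\}$, which gives $|\xi_1|\le m$ and $(\xi_1-f)^+=(\xi-f)^+=-z'$. Also $\xi\le\xi_1\le\max\beta(z)$, so $\xi_1$ lies in the interval $\beta(z)$.

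Put $\xi_2=(f-\xi_1)^+$. Then (b) follows from (1). The regularity follows from $|z'|,|\xi_1|,|\xi_2|\le2m\in L^2(\Gamma_C)$.

2. For a.e. $x$, identity (4) gives
$$
(\hat\beta(z)-fz)'=-|z'|^2+zu\cdot u' .
$$
The right side is integrable on $\Sigma_T$. Also $P(0)$ is finite, since $0\le\hat\beta(z_0)\le\hat\beta(1)+\beta^0(z_0)(z_0-1)$. Integration gives (5).

3. The first two assertions follow from (3) and $0\le z\le1$. For the last, $|v_k|^2\to|u|^2$ in $L^1(\Sigma_T)$, so $Z[v_k]\to z$ in $L^1(\Sigma_T)$ by (3). Now
$$
|Z[v_k]v_k-zu|\le|v_k-u|+|Z[v_k]-z|\,|u| .
$$
The last term tends to zero in measure and is dominated by $|u|$. Thus $Z[v_k]v_k\to zu$ in $L^2(\Sigma_T)^3$. ∎

## 5. Proof of the theorem

Constants $C$ do not depend on $k$.

### Step 1. Approximate solutions

Let $J_k(\psi)=\int_{\Gamma_C}\hat\gamma_k(\psi)$. Let $B_k:V\to V^*$ be the derivative of $v\mapsto\frac12\langle Bv,v\rangle+J_k(Nv)$, that is,
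$$
\langle B_kv,w\rangle=\langle Bv,w\rangle+\int_{\Gamma_C}\gamma_k(Nv)\,Nw .
$$
It is Lipschitz with constant at most $Ck$.

Put $h=k^{-4}$ and $\bar u_k(t)=u_k((t-h)^+)$, and consider
$$
u_k''+Au_k'=g-F(\bar u_k)-B_k\bar u_k,\qquad u_k(0)=u_0,\quad u_k'(0)=u_1 .
$$
By Lemma 2(3), the right side on $[0,t+h]$ is determined by $u_k|_{[0,t]}$. We can therefore solve for $u_k'$ by (T3), successively on $[0,h]$, $[h,2h]$, and so on. This gives a solution $u_k\in\mathcal V_T$ with $u_k''\in L^2(0,T;V^*)$.

Rewrite the equation as
$$
u_k''+Au_k'+B_ku_k=g_k:=g-F(\bar u_k)+e_k,\qquad e_k=B_ku_k-B_k\bar u_k . \tag{6}
$$
Set $M_k=\frac12\|u_k'\|^2+\frac12\langle Bu_k,u_k\rangle+J_k(Nu_k)\ge0$. Testing (6) with $u_k'$ gives, for all $s\le t$,
$$
M_k(t)+\int_s^t\langle Au_k',u_k'\rangle=M_k(s)+\int_s^t\langle g_k,u_k'\rangle . \tag{7}
$$

### Step 2. Bounds and compactness

Let $y_k(t)=\int_0^t\|u_k'\|_V^2$. By Cauchy–Schwarz, $\|\bar u_k(t)\|_V^2\le C(1+y_k(t))$ and
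$$
\|u_k(t)-\bar u_k(t)\|_V^2\le k^{-4}y_k(t),\qquad \|e_k(t)\|_{V^*}^2\le Ck^{-2}y_k(t). \tag{8}
$$
Hence $\|g_k(t)-g(t)\|_{V^*}^2\le C(1+y_k(t))$. Also $M_k(0)\le C$, because $J_k\le J$. By (7) and Young's inequality,
$$
M_k(t)+\frac\kappa2\,y_k(t)\le M_k(0)+\frac1{2\kappa}\int_0^t\|g_k\|_{V^*}^2\le C+C\int_0^ty_k .
$$
Gronwall's lemma gives $M_k+y_k\le C$ on $[0,T]$. The contact term in (6) vanishes on $V_0$, so $u_k''$ is bounded in $L^2(0,T;V_0^*)$. By (T4), along a subsequence,
$$
u_k\rightharpoonup u\ \text{in }\mathcal V_T,\qquad u_k'\rightharpoonup u'\ \text{in }H^1(0,T;V_0^*),\qquad u_k'\to u'\ \text{in }L^2(0,T;H).
$$
Evaluation at a given time is a bounded linear map on the first two spaces, and $\|u_k'(t)\|\le C$. Together with (T1), this gives, for **every** $t\in[0,T]$,
$$
u_k'(t)\rightharpoonup u'(t)\ \text{in }H,\qquad u_k(t)\rightharpoonup u(t)\ \text{in }V,\qquad u_k(t)\to u(t)\ \text{in }H\text{ and in }L^2(\Gamma_C)^3. \tag{9}
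$$
By bounded convergence and (8), $\bar u_k\to u$ in $L^2(\Sigma_T)^3$. Lemma 2(3) and (8) now give
$$
g_k\to g-F(u)\quad\text{strongly in }L^2(0,T;V^*). \tag{10}
$$

For fixed $j$, the functional $J_j$ is continuous on $L^2(\Gamma_C)$, and $J_k\ge J_j$ for $k\ge j$. Thus $\liminf_kJ_k(Nu_k(t))\ge J_j(Nu(t))$. Letting $j\to\infty$ and using (9), we obtain, for every $t$,
$$
J(Nu(t))\le\liminf_kJ_k(Nu_k(t)),\qquad M(t)\le\liminf_kM_k(t)\le C. \tag{11}
$$

Define $z=Z[u]$, and take $\xi_1,\xi_2$ from Lemma 2. We have now proved (b), and all of (a) except the $BV$ bound, which is proved in Step 6.

### Step 3. The momentum equation

Put $p_k=\gamma_k(Nu_k)$. Test (6) with $\varphi\in\mathcal V_t$ and integrate by parts in time:
$$
\int_{\Sigma_t}p_k\,N\varphi=(u_1,\varphi(0))-(u_k'(t),\varphi(t))+\int_0^t(u_k',\varphi')+\int_0^t\langle g_k-Au_k'-Bu_k,\varphi\rangle . \tag{12}
$$
By Step 2, the right side converges to the same expression with $u$ and $g-F(u)$ in place of $u_k$ and $g_k$. Call this limit $R_t(\varphi)$. It is a bounded linear functional on $\mathcal V_t$.

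Define $\eta_t=R_t\circ L\in\mathcal H_t^*$. Since $NL\psi=\psi$,
$$
\langle\eta_t,\psi\rangle=\lim_k\int_{\Sigma_t}p_k\psi\qquad\text{for all }\psi\in\mathcal H_t . \tag{13}
$$
Taking $\psi=N\varphi$ gives $\langle\eta_t,N\varphi\rangle=R_t(\varphi)$, which is the equation in (c). The compatibility of $\eta_t$ with $\eta_T$ is immediate from (13).

### Step 4. The contact law

Take $\varphi=w_k:=u_k-u$ in (12). As $w_k(0)=0$,
$$
\int_{\Sigma_t}p_k\,Nw_k+\int_0^t\langle Aw_k'+Bw_k,w_k\rangle=-(u_k'(t),w_k(t))+\int_0^t(u_k',w_k')+\int_0^t\langle g_k-Au'-Bu,w_k\rangle .
$$
The three terms on the right tend to zero. For the first, use (9). For the second, use $w_k'\to0$ in $L^2(0,T;H)$. For the third, use (10) and $w_k\rightharpoonup0$ in $L^2(0,T;V)$. Moreover, $\int_0^t\langle Aw_k',w_k\rangle=\frac12\langle Aw_k(t),w_k(t)\rangle\ge0$. Therefore
$$
-\int_{\Sigma_t}p_k\,Nw_k\ge\int_0^t\langle Bw_k,w_k\rangle+o(1).
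$$
For $\psi\in\mathcal H_t$, convexity gives
$$
p_k\,(\psi-Nu)-p_k\,Nw_k+\hat\gamma_k(Nu_k)\le\hat\gamma_k(\psi)\le\hat\gamma(\psi).
$$
Integrate over $\Sigma_t$, insert the preceding inequality, and use (13). The result is
$$
\langle\eta_t,\psi-Nu\rangle+\limsup_k\int_0^t\Big(J_k(Nu_k)+\langle Bw_k,w_k\rangle\Big)\le\int_0^tJ(\psi). \tag{14}
$$
By (11) and Fatou's lemma, the upper limit is at least $\int_0^tJ(Nu)$. This proves (d).

### Step 5. The energy inequality

Write
$$
M_k-M=\Big[\tfrac12\|u_k'\|^2-\tfrac12\|u'\|^2+\langle Bu,w_k\rangle\Big]+\Big[J_k(Nu_k)+\tfrac12\langle Bw_k,w_k\rangle-J(Nu)\Big].
$$
The integral over $(0,T)$ of the first bracket tends to zero by Step 2. The integral of the second has nonpositive upper limit, by (14) with $t=T$ and $\psi=Nu$. Fatou's lemma therefore gives
$$
\int_0^T\liminf_kM_k\le\int_0^TM<\infty .
$$
In view of (11), $\liminf_kM_k(s)=M(s)$ for a.e. $s$. This also holds at $s=0$, because $M_k(0)\le M(0)$.

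Fix such an $s$ and any $t\in[s,T]$, and take lower limits in (7). On the left, use (11) and weak lower semicontinuity. On the right, the integral converges by (10). We obtain
$$
M(t)+\int_s^t\langle Au',u'\rangle\le M(s)+\int_s^t\langle g-F(u),u'\rangle .
$$
Adding (5) gives (e), since $\xi_2z'=0$ by (1).

### Step 6. Bounded variation of the velocity

By convexity and $\hat\gamma_k\ge0$, we have $p_k(\rho-Nu_k)\le\hat\gamma(\rho)$ for every $\rho\in\mathbb R$. The choices $\rho=-1$ and $\rho=-3$, at which $\hat\gamma$ is finite, give
$$
|p_k|\le p_k\,(Nu_k+2)+C=p_k\,N(u_k+2\nu)+C .
$$
By (12) with $t=T$ and $\varphi=u_k+2\nu$, and the bounds of Step 2, $p_k$ is bounded in $L^1(\Sigma_T)$.

Since $H^2(\Omega)\subset C(\overline\Omega)$, equation (6) then bounds $u_k''$ in $L^1(0,T;H_D^{-2})$. For any partition $(t_i)$ of $[0,T]$, (9) yields
$$
\sum_i\|u'(t_{i+1})-u'(t_i)\|_{H_D^{-2}}\le\liminf_k\int_0^T\|u_k''\|_{H_D^{-2}}\le C .
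$$
Hence $u'\in BV(0,T;H_D^{-2})$. This completes the proof of the theorem. ∎
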